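\documentclass[12pt]{amsart}

\usepackage[margin=1.00in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand\sO{{\mathcal O}}
\newcommand\pp{{\mathbf{P}}}
\newcommand\cc{{\mathbf{C}}}
\newcommand\ii{{\mathrm{i}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Partial Euler characteristics]{Inequalities for the partial Euler characteristics of irregular compact K\"{a}hler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact K\"{a}hler manifold of dimension $d$ whose holomorphic one-forms have isolated zeros, L. Lombardi bounded the partial Euler characteristics of the bundles $\Omega_X^p$ from below by linear functions of the irregularity $q$. We prove bounds of order $q^{d-1}$. We reach the optimal order $q^d$ when $d\leq 3$, and in every dimension when the Albanese map is an immersion outside sufficiently small loci. Under the latter condition we show that each middle Hodge number is at most a dimensional constant times the corresponding partial Euler characteristic.
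\end{abstract}

\maketitle

\section{Introduction}

A compact K\"{a}hler manifold $X$ with many holomorphic one-forms is expected either to be fibered or to have large numerical invariants. The prototype is the inequality $\chi(\omega_X)\geq q(X)-2$ of Castelnuovo and De Franchis for surfaces without pencils of genus $\geq 2$, where $q(X)=h^{1,0}(X)$ is the irregularity. In higher dimension, and in the absence of higher irrational pencils, F. Catanese \cite{CAT} bounded the numbers $h^{0,k}(X)$, while G. Pareschi and M. Popa \cite{PP} proved $\chi(\omega_X)\geq q(X)-\dim X$ for manifolds of maximal Albanese dimension. R. Lazarsfeld and M. Popa \cite{LP} then obtained inequalities of this kind from vector bundles on projective space attached to the derivative complex.

L. Lombardi \cite{LO} carried their method over to all the bundles $\Omega_X^p$. Write $d=\dim X$ and $q=q(X)$, and let $m(X)$ be the smallest codimension of the zero set of a non-zero holomorphic one-form (the empty set having codimension $\infty$). Consider the \emph{partial Euler characteristics}
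$$\chi^{\geq d-p}(\Omega_X^p)=\sum_{k=d-p}^d(-1)^{d-p+k}h^{p,k}(X).$$
By \cite{LO} Theorem 1.1, if $m(X)=d$ and $q>\max\{p,d-p-1\}$ then
\begin{equation}\label{lombardi}
\chi^{\geq d-p}(\Omega_X^p)\geq q-p.
\end{equation}
If moreover $q>d\geq 2$, the same paper shows that $|\chi(\Omega_X^1)|\geq 2$ and that $|\chi(\Omega_X^p)|\geq 1$ for $2\leq p\leq d-2$. These arguments were adapted to subspaces of one-forms in \cite{KLM} Appendix A. V. Gonz\'{a}lez-Alonso \cite{GA1}, \cite{GA2} improved several inequalities of \cite{LP} and \cite{LO} by working on Grassmannians, and J. Du and S. Ling \cite{DL} recently showed that the Castelnuovo--De Franchis inequality is strict for $q\geq 6$.

In this paper we study the true order of growth of the left hand side of \eqref{lombardi}. Let $D_k\subset X$ be the locus where the differential of the Albanese map has rank at most $d-k$. When $m(X)=d<q$, a dimension count gives $\codim D_k\geq k$. Our strongest bounds require this to be strict:
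\begin{equation}\label{star}
\codim D_k>k\quad\mbox{for all }k\geq 1.\tag{$*$}
\end{equation}
Condition \eqref{star} holds whenever $\Omega_X^1$ is globally generated, and in particular for every smooth subvariety of an abelian variety. Set
$$C_d=\binom{3d(d+1)/2}{d}.$$

\begin{theorem}\label{main}
Let $X$ be a compact K\"{a}hler manifold of dimension $d\geq 2$ with $m(X)=d$ and irregularity $q>d$.
\begin{enumerate}
\item If \eqref{star} holds, then for every $0\leq p\leq d$
$$\chi^{\geq d-p}(\Omega_X^p)\geq \frac{1}{C_d}\Big(\frac qd\Big)^d,\qquad\mbox{and}\qquad
(-1)^{d-1}\chi(\Omega_X^1)\geq \Big(\frac1{C_d}-\frac{d^2}{q}\Big)\Big(\frac qd\Big)^d.$$
\item Without assuming \eqref{star}, we have
$$\chi^{\geq d-p}(\Omega_X^p)\geq \frac{q^{d-1}}{d^d}\ \mbox{ for }p<d,\qquad
\chi^{\geq d-p}(\Omega_X^p)\geq \Big(1-\frac{d^2}{q}\Big)\Big(\frac qd\Big)^d\ \mbox{ for }p=0,1,d.$$
\item If $d=3$, again without assuming \eqref{star}, we have
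$$\chi^{\geq 1}(\Omega_X^2)\geq\chi(\Omega_X^1)\geq \frac{q^3}{108}-\frac32\,q^2.$$
\end{enumerate}
\end{theorem}

Thus, if \eqref{star} holds or if $d\leq 3$, the right hand side of \eqref{lombardi} can be replaced by $\varepsilon_d\,q^d$, where $\varepsilon_d>0$ depends only on $d$. Symmetric products of curves show that the exponent $d$ is optimal for every $p$ (Example \ref{sym}). We also show that $(-1)^{d-p}\chi(\Omega_X^p)\geq q-d$ for all $p$, without assuming \eqref{star} (Proposition \ref{linear}). Two questions are left open: whether \eqref{star} can be dropped from (i) when $d\geq 4$, and whether the full Euler characteristics $|\chi(\Omega_X^p)|$ with $2\leq p\leq d-2$ also grow at least like $q^d$. We make no claim of optimality for the constants.

The main difficulty is cancellation. Lower bounds for the individual Hodge numbers do not bound an alternating sum of them. Exactness of the derivative complex does not help by itself either: on $\pp^{q-1}$ there are maps $\sO(-1)^{\oplus k}\to\sO^{\oplus (k+q-1)}$ with locally free cokernel of rank $q-1$ for every $k$. The following result rules out such cancellation. It makes no assumption on $m(X)$, and its constant does not depend on $q$.

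\begin{theorem}\label{compare}
Let $X$ be a compact K\"{a}hler manifold of dimension $d\geq 2$ which satisfies \eqref{star} and has non-zero topological Euler characteristic. Then for every $0\leq p\leq d$
$$\frac{1}{C_d}\,h^{p,d-p}(X)\leq \chi^{\geq d-p}(\Omega_X^p)\leq h^{p,d-p}(X).$$
\end{theorem}

The idea is as follows. The partial Euler characteristic is the rank of a sheaf on projective space, and the classes in $H^{d-p}(X,\Omega_X^p)$ are sections of this sheaf. If the rank were too small, one of these sections would vanish to high order at a general point. It would then define a very singular divisor on the variety of zeros of one-forms, whose degree is controlled by the Libgober--Wood identity. This is carried out in Section 2. In Section 3 we estimate the ranks of certain cup product pairings and deduce points (i) and (ii) of Theorem \ref{main}. In Section 4 we treat threefolds, where the Hodge--Riemann relations can replace condition \eqref{star}.

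\section{Cohomology of the derivative complex}

Throughout, $X$ is a connected compact K\"{a}hler manifold of dimension $d\geq 2$. We set $V=H^0(X,\Omega_X^1)$, $H^{k,j}=H^j(X,\Omega_X^k)$ and $h^{k,j}=\dim H^{k,j}$. Projective spaces parametrize lines, and we often omit the symbol $\wedge$. We abbreviate
$$r_p=\chi^{\geq d-p}(\Omega_X^p),\qquad \chi_p=(-1)^{d-p}\chi(\Omega_X^p),\qquad e=\int_Xc_d(\Omega_X^1)=\sum_{p=0}^d\chi_p.$$
Serre duality and Hodge symmetry give
\begin{equation}\label{numerical}
r_p=\sum_{s=0}^p(-1)^sh^{p-s,d-p},\qquad \chi_p=\chi_{d-p}=r_p+r_{d-p}-h^{p,d-p}.
\end{equation}
For $\omega\in V$ we consider the (conjugate) derivative complex
\begin{equation}\label{derivative}
0\longrightarrow H^{0,j}\stackrel{\omega}{\longrightarrow}H^{1,j}\stackrel{\omega}{\longrightarrow}\ldots\stackrel{\omega}{\longrightarrow}H^{d,j}\longrightarrow 0.
\end{equation}

\begin{lemma}\label{exact}
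Suppose that $\omega$ has finitely many zeros, and let $j=d-p$. Then \eqref{derivative} is exact except possibly at $H^{p,j}$, where its cohomology has dimension $\chi_p$. The ranks of its maps are the same for all such $\omega$, and
$$r_p=\dim\big(H^{p,j}/\omega H^{p-1,j}\big).$$
In particular $0\leq\chi_p\leq r_p\leq h^{p,j}$.
\end{lemma}

\begin{proof}
By \cite{GL} Proposition 3.4, the complex is exact at $H^{k,j}$ whenever $k+j$ is smaller than the codimension of the zero set of $\omega$. So it is exact for $k+j<d$, and by Serre duality also for $k+j>d$. The remaining claims follow by counting dimensions and using \eqref{numerical}.
\end{proof}

\begin{lemma}\label{wedge}
If $m(X)=d$, then the wedge product of $k\leq d$ linearly independent holomorphic one-forms is non-zero.
\end{lemma}

\begin{proof}
Let $W$ be their span. The set of pairs $(x,[\omega])\in X\times\pp(W)$ with $\omega(x)=0$ is finite over $\pp(W)$. It therefore has dimension less than $d$, and does not map onto $X$.
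\end{proof}

Before turning to Theorem \ref{compare} we record what Chern classes alone give.

\begin{prop}\label{linear}
If $m(X)=d$ and $q>d$, then $\chi_p\geq q-d$ for all $0\leq p\leq d$.
\end{prop}

\begin{proof}
Let $j=d-p$. The complexes \eqref{derivative} form a complex on $\pp(V)=\pp^{q-1}$ with terms $H^{p+s,j}\otimes\sO(s)$, for $-p\leq s\leq j$. By Lemma \ref{exact} its only cohomology is a vector bundle of rank $\chi_p$. The Chern polynomial $f(t)$ of this bundle has degree at most $\chi_p$ and is congruent modulo $t^q$ to
$$c(t)=\prod_{-p\leq s\leq j,\ s\neq 0}(1+st)^{(-1)^sh^{p+s,j}}.$$
Write $c'/c=a/b$, where $b=\prod(1+st)$ has degree $d$ and $\deg a\leq d-1$. Then $bf'-af$ is divisible by $t^{q-1}$ and has degree at most $\chi_p+d-1$. If $\chi_p<q-d$ it must vanish, and so $c=f$ is a polynomial.

On the other hand, by Lemma \ref{wedge} there are one-forms with $\int_X\omega_1\cdots\omega_d\,\bar\omega_1\cdots\bar\omega_d\neq0$, so all the Hodge numbers of $X$ are positive. Since at least one of the values $s=\pm1$ occurs in the product, $c$ has a pole. This is a contradiction.
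\end{proof}

We need two more ingredients. The first one combines the Libgober--Wood identity with the signs of the $\chi(\Omega_X^p)$; see \cite{LI} for a similar use of these signs.

\begin{lemma}\label{chern}
If some holomorphic one-form on $X$ has finitely many zeros, then
$$\int_Xc_1(\Omega_X^1)\,c_{d-1}(\Omega_X^1)\leq\frac{d(3d-1)}{2}\,e.$$
\end{lemma}

\begin{proof}
The identity of \cite{LW} can be written as
$$\sum_{p=0}^d\Big(p-\frac d2\Big)^2\chi_p=\frac{d}{12}\,e+\frac16\int_Xc_1(\Omega_X^1)\,c_{d-1}(\Omega_X^1).$$
As all the $\chi_p$ are non-negative, the left hand side is at most $d^2e/4$.
\end{proof}

For the second one, let $W\subset V$ be a subspace with basis $\{\omega_a\}$ and dual basis $\{x_a\}$. Set $S={\rm Sym}(W^*)$ and $\delta=\sum_a(\omega_a\wedge\,\cdot\,)\otimes x_a$. The complex of sheaves $(\Omega_X^\bullet\otimes_{\cc}S,\delta)$ is the one studied in \cite{PS}. The next lemma is an $S$-linear form of the degeneration statements in \cite{GL} Proposition 3.7 and \cite{GA2} Section 2. We give \emph{weight} $l-k$ to the product of a form of type $(k,j)$ with a polynomial of degree $l$.

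\begin{lemma}\label{formal}
There is an isomorphism of $S$-modules, preserving weights,
$$H^d\big(H^\bullet(X,\cc)\otimes S,\delta\big)\cong\mathbb{H}^d\big(X,(\Omega_X^\bullet\otimes S,\delta)\big).$$
\end{lemma}

\begin{proof}
Let $A^\bullet$ be the algebra of smooth forms on $X$. The right hand side is computed, weight by weight, by $(A^\bullet\otimes S,\bar\partial+\delta)$. Holomorphic one-forms are closed, so $\delta$ anticommutes with $\partial$ and $\bar\partial$. Moreover $\bar\partial$ acts as zero on $\ker\partial/{\rm im}\,\partial=H^\bullet(X,\cc)$. Thus we have weight-preserving morphisms of complexes of $S$-modules
$$(A^\bullet\otimes S,\bar\partial+\delta)\longleftarrow(\ker\partial\otimes S,\bar\partial+\delta)\longrightarrow(H^\bullet(X,\cc)\otimes S,\delta).$$
If $\delta$ is omitted, both are quasi-isomorphisms by the $\partial\bar\partial$-lemma (\emph{cf.} \cite{DGMS}). Filtering by the holomorphic degree of forms, we see that they are quasi-isomorphisms as they stand.
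\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
\emph{Step 1: the variety of zeros.} Let $Z\subset X\times\pp(V)$ be the zero scheme of the tautological section of $\Omega_X^1\boxtimes\sO(1)$. Each of its components has dimension at least $q-1$. Since $e\neq0$, every one-form has a zero, and so $Z$ maps onto $\pp(V)$. The fibers of $Z\to X$ over $D_k\setminus D_{k+1}$ have dimension $q-d+k-1$. By \eqref{star}, the part of $Z$ lying over $D_1$ has therefore dimension at most $q-2$. It follows that $q>d$, and that $Z$ is the closure of a $\pp^{q-d-1}$-bundle over $X\setminus D_1$. Hence $Z$ is irreducible, generically reduced and generically finite over $\pp(V)$. In particular Lemmas \ref{exact} and \ref{chern} apply, and the former gives the upper bound for $r_p$. Moreover $Z$, and thus $X$, is Moishezon. Being K\"{a}hler, $X$ is projective.

Let $W\subset V$ be a general subspace of dimension $d+1$, and let $\pi:Z_W\to\pp=\pp(W)$ be the restriction of $Z$. By Bertini's theorem (\cite{LA} Theorem 3.3.1) $Z_W$ is irreducible, and $\pi$ is finite and \'{e}tale over a neighborhood of a general point $o\in\pp$. Let $H$ and $K$ be the pull-backs to $Z_W$ of the hyperplane class and of the canonical class of $X$. Since $[Z_W]=c_d(\Omega_X^1\boxtimes\sO(1))$, we have
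\begin{equation}\label{degrees}
\deg\pi=H^d=e,\qquad K\cdot H^{d-1}=\int_Xc_1(\Omega_X^1)\,c_{d-1}(\Omega_X^1).
\end{equation}

Let $\Lambda\subset X\times W$ be the zero scheme of the tautological section of the pull-back of $\Omega_X^1$. It is the union of a $\cc^*$-bundle over $Z_W$ and of $X\times\{0\}$, and all its components have dimension at least $d+1$. So $\Lambda$ is an irreducible, generically reduced, local complete intersection of codimension $d$. Hence it is integral, and the Koszul complex of the tautological section resolves the pull-back $\omega_X|_\Lambda$ of the canonical bundle, placed in degree $d$. Pushing forward to $X$ and using Lemma \ref{formal}, we get an isomorphism of $S$-modules
\begin{equation}\label{sections}
H^d\big(H^\bullet(X,\cc)\otimes S,\delta\big)\cong H^0(\Lambda,\omega_X|_\Lambda).
\end{equation}
Under it, elements of weight $l-d$ correspond to sections which are homogeneous of degree $l$ along $W$.

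\emph{Step 2: a section with a zero of high order.} Fix $p$, and set $j=d-p$ and $n=d(3d+1)/2$. Consider the graded modules
$$F={\rm coker}\big(H^{p-1,j}\otimes S(-1)\stackrel{\delta}{\longrightarrow}H^{p,j}\otimes S\big),\qquad
E=\ker\big(F\stackrel{\delta}{\longrightarrow}H^{p+1,j}\otimes S(1)\big).$$
The module $E$ is a direct summand of the left hand side of \eqref{sections}. By Lemma \ref{exact}, near $o$ the sheaf $\widetilde F$ is locally free of rank $r_p$ and $\widetilde E$ is a subbundle of it. Thus
$$\dim\widetilde F_o/\mathfrak m_o^{n+1}\widetilde F_o=\binom{n+d}{d}r_p=C_d\,r_p.$$

Suppose that $h^{p,j}>C_d\,r_p$. Then the germ of some non-zero $\xi\in H^{p,j}=F_0$ lies in $\mathfrak m_o^{n+1}\widetilde F_o$. The vector of linear forms $\delta\xi$ vanishes at $o$ to order at least $n+1\geq2$, so it is zero. Hence $\xi$ is a non-zero element of $E$, of weight $-p$. Since $\widetilde E$ is a subbundle near $o$, the germ of $\xi$ lies in $\mathfrak m_o^{n+1}\widetilde E_o$. In other words, if $\mathfrak p\subset S$ is the homogeneous ideal of $o$, then $f\xi\in\mathfrak p^{n+1}E$ for some homogeneous $f\notin\mathfrak p$.

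\emph{Step 3: the contradiction.} As $\Lambda$ is integral, \eqref{sections} turns $\xi$ into a non-zero section of $\sO_{Z_W}(K+jH)$. Let $D$ be its divisor. Because \eqref{sections} is $S$-linear, $D$ has multiplicity at least $n+1$ at each of the $e$ points of $\pi^{-1}(o)$. Therefore the effective divisor $\pi_*D$ on $\pp$ has multiplicity at least $(n+1)e$ at $o$. But by \eqref{degrees} and Lemma \ref{chern} its degree is
$$(K+jH)\cdot H^{d-1}\leq\Big(\frac{d(3d-1)}2+d\Big)e=ne,$$
which is impossible.
\end{proof}

\section{Inequalities for the partial Euler characteristics}

In this section we assume that $m(X)=d$ and $q>d$. We bound the ranks of some cup product pairings by means of the elementary inequality
\begin{equation}\label{rank}
|\tr M|^2\leq\rank(M)\,\|M\|^2,
\end{equation}
where $\|M\|^2$ is the sum of the squared absolute values of the entries of a square matrix $M$.

Write $\ii=\sqrt{-1}$. Given a Hermitian inner product on $V$ and a subspace $W\subset V$, set $\theta_W=\ii\sum u\wedge\bar u$, where $u$ runs through an orthonormal basis of $W$. This is a closed semipositive $(1,1)$-form. We write $\theta=\theta_V$. We begin by normalizing the inner product, with a minimization in the style of \cite{KN}.

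\begin{lemma}\label{balanced}
There is an inner product on $V$ such that $\int_X\theta_W\,\theta^{d-1}=\frac1q\dim W$ for all subspaces $W\subset V$. In particular $\int_X\theta^d=1$.
\end{lemma}

\begin{proof}
Fix a basis $\{\omega_a\}$ of $V$. For a positive definite Hermitian matrix $A$ with determinant $1$ and eigenvalues $\lambda_1\geq\ldots\geq\lambda_q$, let
$$\Phi(A)=\int_X\Big(\ii\sum_{a,b}A_{ab}\,\omega_a\bar\omega_b\Big)^d.$$
Diagonalizing $A$, and using Lemma \ref{wedge} and the compactness of the unitary group, we find a constant $c>0$ with $\Phi(A)\geq c\,\lambda_1\cdots\lambda_d$. Also $\lambda_1\cdots\lambda_d\,\lambda_d^{q-d}\geq1$. Hence on a sublevel set of $\Phi$ the eigenvalue $\lambda_d$ is bounded away from zero, and then $\lambda_1$ is bounded above. So $\Phi$ attains its minimum, and after changing the basis we can assume that it does so at the identity. Differentiating in the traceless directions shows that the matrix $\big(\int_X\ii\,\omega_a\bar\omega_b\,\theta^{d-1}\big)$ is scalar. It remains to rescale the basis and to declare it orthonormal.
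\end{proof}

From now on we fix such an inner product and an orthonormal basis $\omega_1,\ldots,\omega_q$. The evaluation map $V\to T_x^*X$ is surjective for $x$ in a dense Zariski open set $X^\circ$. For such $x$ we denote by $W_x\subset V$ the orthogonal complement of its kernel. It has dimension $d$, and $\theta=\theta_{W_x}$ at the point $x$.

\begin{prop}\label{pairing}
Let $p,j\geq0$ with $1\leq k=p+j\leq d$. For $\mathbf a\in\{1,\ldots,q\}^k$ set $\xi_{\mathbf a}=\omega_{a_1}\cdots\omega_{a_p}\bar\omega_{a_{p+1}}\cdots\bar\omega_{a_k}\in H^{p,j}$, and let $M$ be the matrix with entries
$$M_{\mathbf a\mathbf b}=(-1)^j\,\ii^{k^2}\int_X\xi_{\mathbf a}\,\overline{\xi_{\mathbf b}}\;\theta^{d-k}.$$
Then $h^{p,j}\geq\rank M\geq\binom dk(q/d)^k$.
\end{prop}

\begin{proof}
For $u\in V^{\otimes k}$ let $\hat u$ be the corresponding holomorphic $k$-form. Define a positive semidefinite operator $T$ on $V^{\otimes k}$ by $\langle Tu,v\rangle=\ii^{k^2}\int_X\hat u\,\overline{\hat v}\,\theta^{d-k}$. For $W\subset V$, the trace of the compression of $T$ to $W^{\otimes k}$ equals $\int_X\theta_W^k\theta^{d-k}$. In particular $\tr T=1$. By the Khovanskii--Teissier inequalities for nef classes (\cite{DE} Section 5), the sequence $s\mapsto\int_X\theta_W^s\theta^{d-s}$ is a limit of positive log-concave sequences. Together with Lemma \ref{balanced} this gives
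\begin{equation}\label{KT}
\int_X\theta_W^k\,\theta^{d-k}\leq\Big(\frac{\dim W}{q}\Big)^k.
\end{equation}

For $x\in X^\circ$ let $\Pi_x$ be the orthogonal projection of $V^{\otimes k}$ onto the alternating tensors of $W_x^{\otimes k}$. Computing in an orthonormal basis adapted to $W_x$, we find that at $x$
$$\ii^{k^2}\hat u\,\overline{\hat v}\;\theta^{d-k}=\binom dk^{-1}\langle\Pi_xu,v\rangle\,\theta^d.$$
Thus $T=\binom dk^{-1}\int_{X^\circ}\Pi_x\,\theta^d$. Applying \eqref{KT} to $W=W_x$ we get $\tr(T\Pi_x)\leq(d/q)^k$, and so
$$\|T\|^2=\tr T^2\leq\binom dk^{-1}\Big(\frac dq\Big)^k.$$
Finally, $M$ is obtained from the matrix of the form $\langle T\cdot,\cdot\rangle$ by exchanging the last $j$ entries of $\mathbf a$ with those of $\mathbf b$. This permutes the entries of the matrix and fixes its diagonal. Hence $\tr M=1$ and $\|M\|=\|T\|$, and we conclude by \eqref{rank}.
\end{proof}

Next, set $h=h^{d-1,0}$. Let $\phi_1,\ldots,\phi_h$ be an orthonormal basis of $H^{d-1,0}$ for the inner product $\ii^{(d-1)^2}\int_X\phi\,\bar\psi\,\theta$.

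\begin{prop}\label{ratio}
The square matrix $N$ of size $qh$ with entries
$$N_{(a,\kappa),(b,\lambda)}=-\ii^{d^2}\int_X(\bar\omega_a\phi_\kappa)\wedge\overline{(\bar\omega_b\phi_\lambda)}$$
satisfies $\tr N=h$ and $\|N\|^2\leq d^2h/q$. Moreover
$$h^{d-1,0}\leq\frac{d^2}{q}\,\min\{h^{d,0},h^{d-1,1}\}.$$
\end{prop}

\begin{proof}
By \cite{PO} Theorem 1.1, if $\alpha$ and $\beta$ are nef $(1,1)$-classes with $\alpha^d>d\,\alpha^{d-1}\beta$, then $\alpha-\beta$ contains a K\"{a}hler current. By Lemma \ref{balanced} this applies to $\alpha=t\theta$ and $\beta=\ii\,\omega\bar\omega$, for any unit vector $\omega\in V$ and any $t>d/q$. We pair the resulting current with the closed positive form $\ii^{(d-1)^2}\phi\bar\phi$ and let $t$ tend to $d/q$. This yields
\begin{equation}\label{siu}
\ii^{d^2}\int_X\omega\phi\wedge\overline{\omega\phi}\leq\frac dq\,\|\omega\|^2\|\phi\|^2\qquad\mbox{for all }\omega\in V,\ \phi\in H^{d-1,0}.
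\end{equation}

Define $G\geq0$ on $V\otimes H^{d-1,0}$ by $\langle Gu,v\rangle=\ii^{d^2}\int_X\hat u\,\overline{\hat v}$, where $\hat u$ is the $d$-form associated to $u$. Then $\tr G=h$. For $x\in X^\circ$ there is a vector $g_x\in W_x\otimes H^{d-1,0}$ such that $\ii^{d^2}\hat u\,\overline{\hat u}=|\langle u,g_x\rangle|^2\theta^d$ at $x$ for all $u$. Thus $G=\int_{X^\circ}g_xg_x^*\,\theta^d$. Since $g_x$ is a sum of $d$ mutually orthogonal decomposable tensors, \eqref{siu} and the Cauchy--Schwarz inequality give $\langle Gg_x,g_x\rangle\leq\frac{d^2}q\|g_x\|^2$. Integrating over $X^\circ$, we obtain $\tr G^2\leq\frac{d^2}q\tr G$.

The matrix $N$ is obtained from that of $\langle G\cdot,\cdot\rangle$ by exchanging $a$ and $b$, so it has the same trace and norm. The last statement follows from \eqref{rank}, because $\rank G\leq h^{d,0}$ and $\rank N\leq h^{d-1,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(i)} and \textup{(ii)}]
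(i). Since $m(X)=d$, some one-form has a finite non-empty zero set, so $e>0$. Theorem \ref{compare} and Proposition \ref{pairing} give $r_p\geq C_d^{-1}(q/d)^d$. By \eqref{numerical}, Theorem \ref{compare} and Proposition \ref{ratio},
$$\chi_1=r_{d-1}-h^{d-1,0}\geq\Big(\frac1{C_d}-\frac{d^2}q\Big)h^{d-1,1}.$$
If the coefficient is non-negative we apply Proposition \ref{pairing}. Otherwise the claim follows from $\chi_1\geq0$.

(ii). Let $j=d-p\geq1$, and let $M$ be as in Proposition \ref{pairing}. If the last entry of $\mathbf b$ is $b$, then $\overline{\xi_{\mathbf b}}$ is divisible by $\omega_b$. So the functional $\xi\mapsto\int_X\xi\,\overline{\xi_{\mathbf b}}$ factors through $H^{p,j}/\omega_bH^{p-1,j}$. By Lemma \ref{exact}, the columns of $M$ with a given last entry span a space of dimension at most $r_p$. Hence $q\,r_p\geq\rank M\geq(q/d)^d$.

Finally we have $r_0=h^{d,0}$, $r_1=h^{d-1,1}-h^{d-1,0}$ and $r_d\geq h^{d,0}-h^{d-1,0}$. As the $r_p$ are non-negative, the second inequality follows from Propositions \ref{pairing} and \ref{ratio}.
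\end{proof}

\begin{cor}
Let $X$ be a smooth subvariety of dimension $d\geq2$, with ample normal bundle, of an abelian variety $A$ of dimension $g>d$. Then the inequalities of Theorem \ref{main} \textup{(i)} hold with $g$ in place of $q$.
\end{cor}

\begin{proof}
Ampleness of the normal bundle means that the map from the projectivized conormal bundle to $\pp(H^0(A,\Omega_A^1))$ is finite, hence also surjective. So every non-zero one-form on $A$ restricts to a form on $X$ with finite non-empty zero set. In particular Theorem \ref{compare} applies to $X$. Lemmas \ref{wedge} and \ref{balanced} and Propositions \ref{pairing} and \ref{ratio} use only that $V$ is a space of dimension greater than $d$ whose non-zero elements have finitely many zeros. We can therefore repeat the proof of (i) with $V=H^0(A,\Omega_A^1)$.
\end{proof}

\section{Examples and bounds in dimensions three and four}

We first check that the exponent in Theorem \ref{main} (i) and (iii) cannot be raised.

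\begin{ex}\label{sym}
Let $C$ be a general curve of genus $q\geq2d-1$, and let $X=C^{(d)}$ be its symmetric product. The gonality of $C$ exceeds $d$, so $X$ embeds in the Jacobian of $C$ and satisfies \eqref{star}. The one-form on $X$ induced by $0\neq\omega\in H^0(C,\omega_C)$ vanishes at a divisor $D$ exactly when $D\leq{\rm div}(\omega)$. Hence $m(X)=d$. By \cite{MA} we have $h^{p,j}=\sum_{s\geq0}\binom q{p-s}\binom q{j-s}$ for $p+j\leq d$. For fixed $d$, both $r_p$ and $\chi_p$ are then equal to
$$\frac{q^d}{p!\,(d-p)!}+O(q^{d-1}).$$
\end{ex}

For threefolds, what remains is to control the cancellation between $h^{2,1}$ and $h^{1,1}$ without \eqref{star}. We express their difference, up to a small error, as the trace of a positive operator. The positivity in Step 1 below is a form of the reduction criterion of \cite{HH} for Hermitian forms with positive partial transpose.

\begin{proof}[Proof of Theorem \ref{main} \textup{(iii)}]
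By Lemma \ref{exact} we have $r_2\geq\chi_2=\chi(\Omega_X^1)\geq0$, so we may assume $q\geq36$. We keep the notation of Section 3. In particular $h=h^{2,0}$, and $h\geq q^2/3$ by Proposition \ref{pairing}.

\emph{Step 1: a positive operator.} By the Hodge--Riemann relations, the Hermitian form $\langle\xi,\xi'\rangle=-\ii\int_X\xi\,\overline{\xi'}$ on $H^{2,1}$ has signature $(h^{2,1}-q,q)$. Since $\langle\theta\omega_a,\theta\omega_b\rangle=-\delta_{ab}/q$, it is positive definite on $P=(\theta V)^\perp$, a space of dimension $h^{2,1}-q$. On $\overline P\subset H^{1,2}$ we use the positive definite form $\ii\int_X\xi\,\overline{\xi'}$. Set
$$U=\Big\{\alpha\in H^{1,1}\;\Big|\;\int_X\alpha\,\omega_a\bar\omega_b\,\theta=0\mbox{ for all }a,b\Big\}.$$
Then $\dim U\geq h^{1,1}-q^2$, and we have $V\wedge U\subset P$ and $\overline V\wedge U\subset\overline P$. For $\alpha,\beta\in U$,
\begin{equation}\label{swap}
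\langle\omega_a\alpha,\omega_b\beta\rangle=-\ii\int_X\omega_a\bar\omega_b\,\alpha\bar\beta=\langle\bar\omega_b\alpha,\bar\omega_a\beta\rangle.
\end{equation}

Multiplication by any $0\neq\omega\in V$ is injective on $U$. Indeed, if $\alpha\in U$ and $\omega\alpha=0$, then $\alpha=\omega\bar\eta$ for some $\eta\in V$ by Lemma \ref{exact}. The condition $\int_X\alpha\,\eta\bar\omega\,\theta=0$ forces $\omega\eta=0$, so $\eta$ is a multiple of $\omega$ by Lemma \ref{wedge}. Then $\int_X\alpha\,\theta^2=0$ forces $\eta=0$. We can thus define a Hermitian norm on $U$ by
$$\|\alpha\|^2=\sum_a\|\omega_a\alpha\|^2=\sum_a\|\bar\omega_a\alpha\|^2.$$

Let $\mu:V\otimes U\to P$ be the cup product and let $B=\mu\mu^*$, so that $\tr B=\dim U$. By \eqref{swap} and the Cauchy--Schwarz inequality,
\begin{equation}\label{mu}
\Big\|\sum_c\omega_c\alpha_c\Big\|^2=\sum_{b,c}\langle\bar\omega_b\alpha_c,\bar\omega_c\alpha_b\rangle\leq\sum_{b,c}\|\bar\omega_b\alpha_c\|^2=\sum_c\|\alpha_c\|^2.
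\end{equation}
Hence the operator $R=1-B$ on $P$ satisfies $0\leq R\leq1$. As $\chi(\Omega_X^1)=q-h^{1,1}+h^{2,1}-h$, we get
\begin{equation}\label{trace}
\tr R=\dim P-\dim U\leq\chi(\Omega_X^1)+h+q^2.
\end{equation}

\emph{Step 2: test classes.} Let $\zeta_{a\kappa}$ be the orthogonal projection of $\bar\omega_a\phi_\kappa$ to $P$. We claim that for each $\kappa$
\begin{equation}\label{half}
\nu:=\sum_a\langle B\zeta_{a\kappa},\zeta_{a\kappa}\rangle\leq\frac12\sum_a\|\zeta_{a\kappa}\|^2.
\end{equation}
Write $\mu^*\zeta_{a\kappa}=\sum_c\omega_c\otimes\alpha_{ca}$. For every $\beta\in U$ we have
$$\langle\beta,\alpha_{ca}\rangle=\langle\omega_c\beta,\bar\omega_a\phi_\kappa\rangle=-\ii\int_X\omega_c\,\omega_a\,\beta\,\overline{\phi_\kappa},$$
and therefore $\alpha_{ca}=-\alpha_{ac}$. Set $z_{bca}=\bar\omega_b\alpha_{ca}$. Then $\sum\|z_{bca}\|^2=\nu$, while the equality in \eqref{mu} gives
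$$\sum_a\|B\zeta_{a\kappa}\|^2=\sum_{a,b,c}\langle z_{bca},z_{cba}\rangle=-\sum_{a,b,c}\langle z_{bca},z_{cab}\rangle.$$
Consequently
$$0\leq\sum_{a,b,c}\|z_{bca}+z_{cab}+z_{abc}\|^2=3\nu-6\sum_a\|B\zeta_{a\kappa}\|^2.$$
By the Cauchy--Schwarz inequality we get $\nu^2\leq\frac\nu2\sum_a\|\zeta_{a\kappa}\|^2$, which proves \eqref{half}.

\emph{Step 3: the trace of $R$.} The projection of $\xi\in H^{2,1}$ to $P$ is $\xi+q\sum_c\langle\xi,\theta\omega_c\rangle\,\theta\omega_c$. So the Gram matrix of the $\zeta_{a\kappa}$ is $N+N'$, where $N$ is the matrix of Proposition \ref{ratio} and $N'$ is positive semidefinite with
$$\tr N'=q\sum_{a,c,\kappa}\Big|\int_X\phi_\kappa\,\bar\omega_a\bar\omega_c\,\theta\Big|^2=q\sum_{a,c}\|\omega_a\omega_c\|^2=q\int_X\theta^3=q.$$
Let $Y:\cc^{qh}\to P$ send the standard basis to the $\zeta_{a\kappa}$, so that $Y^*Y$ is the transpose of $N+N'$. Take a polar decomposition $Y=J(Y^*Y)^{1/2}$ and set $R'=J^*RJ$. Then $0\leq R'\leq1$ and $\|R'\|^2\leq\tr R'\leq\tr R$. Summing \eqref{half} over $\kappa$ and using Proposition \ref{ratio}, we find
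$$\frac{h+q}2\leq\tr(RYY^*)=\tr(R'\,Y^*Y)\leq\|R'\|\,\|N\|+\tr N'\leq\Big(\frac{9h}{q}\,\tr R\Big)^{1/2}+q.$$
Since $h\geq q$, it follows that
$$\tr R\geq\frac{q(h-q)^2}{36h}\geq\frac{q(h-2q)}{36}.$$
Combining this with \eqref{trace}, $q\geq36$ and $h\geq q^2/3$, we conclude that
\[
\chi(\Omega_X^1)\geq\Big(\frac q{36}-1\Big)h-\frac{19}{18}\,q^2\geq\frac{q^3}{108}-\frac{25}{18}\,q^2\geq\frac{q^3}{108}-\frac32\,q^2.\qedhere
\]
\end{proof}

To finish, we write the results in terms of Hodge numbers. For threefolds, \eqref{lombardi} with $p=2$ reads $h^{1,2}\geq h^{1,1}-2$. Theorem \ref{main} (iii) gives the following instead.

\begin{cor}
Let $X$ be a compact K\"{a}hler threefold with $m(X)=3$ and $q>3$. Then
$$h^{1,2}\geq h^{1,1}+h^{0,2}+\frac{q^3}{108}-\frac32\,q^2-q.$$
\end{cor}

For fourfolds, \eqref{lombardi} bounds the three expressions below by $q-1$, $q-2$ and $q-3$ respectively.

\begin{cor}
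Let $X$ be a compact K\"{a}hler fourfold with $m(X)=4$ and $q>4$. Then
$$h^{1,3}-h^{0,3}\geq\frac{q^4-16q^3}{256},\qquad h^{2,2}-h^{1,2}+h^{0,2}\geq\frac{q^4}{512},\qquad h^{1,3}-h^{1,2}+h^{1,1}-q\geq\frac{q^3}{256}.$$
If \eqref{star} holds, the last expression is also at least $q^4/(256\,C_4)$.
\end{cor}

\begin{proof}
The three expressions are $r_1$, $r_2$ and $r_3$. The bounds for $r_1$ and $r_3$ are contained in Theorem \ref{main}. By \eqref{numerical} we have $2r_2=h^{2,2}+\chi_2\geq h^{2,2}$, and Proposition \ref{pairing} applies.
\end{proof}

\end{document}
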